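\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}

\title[Convexity and the Minkowski mean curvature equation]{Convexity and solvability for the Minkowski mean curvature equation: Neumann and capillary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
\[
-\dv\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)=\rho\quad\text{in }\Omega,\qquad
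\frac{\partial_\nu u}{\sqrt{1-|\nabla u|^2}}=\psi\quad\text{on }\partial\Omega,
\]
in a bounded $C^2$ domain of $\R^N$, $N\geq2$. We prove that it has a weak solution for all bounded compatible data if and only if $\Omega$ is convex. The existence part needs no regularity of the boundary. If $\partial\Omega$ is smooth with positive principal curvatures and $\psi$ is Lipschitz continuous, the solution is strictly spacelike up to the boundary, with no restriction on the contact angle. Finally, for every $k$ we construct a smooth domain, diffeomorphic to a ball, in which the homogeneous Neumann problem with right-hand side $\lambda u$ has only the trivial solution, although $\lambda$ exceeds the $k$-th nonzero Neumann eigenvalue of the Laplacian. Thus the multiplicity theorem of Boscaggin and Ziegele is false without convexity.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

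The aim of this paper is to determine the domains in which one can solve the boundary value problem
\begin{equation}\label{eq:P}
\begin{cases}
-\dv\left(\dfrac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\rho & \text{in }\Omega,\\[10pt]
\dfrac{\partial_\nu u}{\sqrt{1-|\nabla u|^2}}=\psi & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\geq2$, is a bounded Lipschitz domain with outer normal $\nu$, and the data satisfy
\begin{itemize}
\item[$(H)$] $\rho\in L^\infty(\Omega)$, $\psi\in L^\infty(\partial\Omega)$ and $\int_\Omega\rho+\int_{\partial\Omega}\psi=0$.
\end{itemize}
The graph of a solution is a spacelike hypersurface of Minkowski space with mean curvature $-\rho$, meeting the cylinder $\partial\Omega\times\R$ at the hyperbolic angle $\operatorname{arsinh}\psi$. One speaks of the \emph{Neumann} problem if $\psi=0$, and of the \emph{capillary} problem in general. We write
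\[
w:=(1-|\nabla u|^2)^{-1/2},\qquad d(x):=\dist(x,\partial\Omega),\qquad
K:=\{v\in W^{1,\infty}(\Omega):\|\nabla v\|_\infty\leq1\}.
\]
A function $u\in K$ is a \emph{weak solution} of \eqref{eq:P} if $w\in L^1(\Omega)$ and
\begin{equation}\label{eq:weak}
\int_\Omega w\,\nabla u\cdot\nabla\eta=\int_\Omega\rho\eta+\int_{\partial\Omega}\psi\eta
\qquad\text{for every }\eta\in W^{1,\infty}(\Omega).
\end{equation}
It is \emph{strictly spacelike} if $\|\nabla u\|_\infty<1$.

For Dirichlet conditions the shape of the domain plays no role. Bartnik and Simon \cite{BaSi82} solved the problem in every bounded domain, for bounded $\rho$ and spacelike boundary values; see \cite{BIMM,DFM} for unbounded $\rho$. Their theorem is what allows one to treat nonlinear right-hand sides by Szulkin's critical point theory \cite{Sz86}, as in \cite{BeJeMa14}.

The theory of \eqref{eq:P} is much more recent. Maniscalco \cite{Ma1} obtained a strictly spacelike solution when $\Omega$ is convex and $\psi=0$, and left open the cases of non-convex domains and of nonzero $\psi$. In \cite{Ma2} he solved the capillary problem in a \emph{ball}, also for certain unbounded data, by exploiting rotational symmetry. He also excluded interior light segments in convex domains, and suggested that the theory should extend to $C^{1,1}$ convex domains. For $N=2$ and smooth data, gradient estimates for the related parabolic problem are given in \cite{GLW,La19}.

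The result of \cite{Ma1} was applied in \cite{Zi26,BZ} to problems of the type
\begin{equation}\label{eq:NL}
-\dv(w\nabla u)=\lambda u+\mu h(x,u)\quad\text{in }\Omega,\qquad w\,\partial_\nu u=0\quad\text{on }\partial\Omega.
\end{equation}
In \cite{BZ}, Boscaggin and Ziegele take $\lambda,\mu\geq0$ and assume that
\begin{itemize}
\item[$(h)$] $h$ is a Carath\'eodory function, bounded for bounded $s$, odd in $s$ and positive for $s>0$.
\end{itemize}
Let $0=\lambda_0^{\mathcal N}<\lambda_1^{\mathcal N}\leq\cdots$ be the Neumann eigenvalues of $-\Delta$. They prove that in a convex $C^2$ domain \eqref{eq:NL} has at least $k$ pairs of nontrivial solutions whenever $\lambda>\lambda_k^{\mathcal N}$. The Dirichlet version of their theorem holds in every bounded $C^2$ domain, so it is natural to ask whether convexity is only a technical hypothesis.

We show that convexity is both sufficient and necessary for the solvability of \eqref{eq:P}. We begin with classical solutions.

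\begin{theorem}\label{th:classical}
Let $\Omega$ be a bounded convex domain whose boundary is of class $C^\infty$ and has positive principal curvatures. Assume $(H)$, with $\psi$ Lipschitz continuous. Then \eqref{eq:P} has a strictly spacelike solution $u\in C^{1,\beta}(\overline\Omega)$, for some $\beta\in(0,1)$. It is unique up to an additive constant, and
\begin{equation}\label{eq:global}
\sup_\Omega w\leq C\big(\Omega,\|\rho\|_\infty,\|\psi\|_{C^{0,1}(\partial\Omega)}\big).
\end{equation}
If $\rho\in C^\infty(\overline\Omega)$ and $\psi\in C^\infty(\partial\Omega)$, then $u\in C^\infty(\overline\Omega)$.
\end{theorem}

The second result covers all convex domains, including those with corners and flat faces, and all bounded data.

\begin{theorem}\label{th:convex}
Let $\Omega$ be any bounded convex domain and assume $(H)$. Then \eqref{eq:P} has a weak solution $u$, unique up to an additive constant. It belongs to $W^{2,q}_{\rm loc}(\Omega)$ for every $q<\infty$, and $|\nabla u|<1$ in $\Omega$. Moreover, for every affine function $z$ which is nonnegative in $\Omega$,
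\begin{equation}\label{eq:key}
w\,|\nabla u\cdot\nabla z|\leq C_0\,\frac{z}{d}\quad\text{in }\Omega,\qquad
C_0=C\big(N,\|\rho\|_\infty\diam\Omega\big)\sqrt{1+\|\psi\|_\infty^2}.
\end{equation}
\end{theorem}

\begin{remark}
In a ball, \eqref{eq:key} gives $w\leq Cd^{-1/2}$; see \eqref{eq:sqrt}. This rate is attained in the unit disc by $u=x_2\tanh x_1$, which solves \eqref{eq:P} with $\rho=0$ and a bounded $\psi$, as observed in \cite{Ma2}. In particular, Theorem \ref{th:classical} fails for merely bounded $\psi$. We do not know whether \eqref{eq:global} holds for all Lipschitz $\psi$ in smooth convex domains whose curvatures vanish somewhere.
\end{remark}

We now turn to non-convex domains. Critical points of the energy of \eqref{eq:NL} are understood in Szulkin's sense, recalled in Section \ref{sec:var}.

\begin{theorem}\label{th:iff}
For a bounded $C^2$ domain $\Omega$ the following are equivalent:
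\begin{itemize}
\item[(a)] $\Omega$ is convex;
\item[(b)] \eqref{eq:P} has a weak solution for all data satisfying $(H)$;
\item[(c)] \eqref{eq:P} has a weak solution for $\psi=0$ and every $\rho\in C_c^\infty(\Omega)$ with zero mean;
\item[(d)] for all $\lambda,\mu\geq0$ and all $h$ satisfying $(h)$, every critical point of the energy of \eqref{eq:NL} is a weak solution.
\end{itemize}
\end{theorem}

The implications (a)$\Rightarrow$(c) and (a)$\Rightarrow$(d) were known from \cite{Ma1} and \cite{Zi26,BZ}. For $N=2$ and $\rho=0$, the stream function of $w\nabla u$ solves a Dirichlet problem for the minimal surface equation, where the role of convexity is classical \cite{Fi65}. In higher dimensions that problem is governed by mean convexity \cite{JS68}, whereas \eqref{eq:P} requires full convexity.

Theorem \ref{th:iff} shows that the method of \cite{BZ} breaks down in every non-convex $C^2$ domain. Our last result shows that the conclusion can fail too, already for $\mu=0$.

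\begin{theorem}\label{th:counter}
Let $N\geq2$, $k\geq1$ and $0<\lambda_-\leq\lambda_+$. There is a bounded smooth domain $\Omega\subset\R^N$, diffeomorphic to a ball, such that $\lambda_k^{\mathcal N}<\lambda_-$ and, for every $\lambda\in[\lambda_-,\lambda_+]$, the only weak solution of
\begin{equation}\label{eq:spectral}
-\dv(w\nabla u)=\lambda u\quad\text{in }\Omega,\qquad w\,\partial_\nu u=0\quad\text{on }\partial\Omega
\end{equation}
is $u\equiv0$.
\end{theorem}

Both existence theorems start from \eqref{eq:key}. Affine functions are harmonic on the graph up to a bounded drift, and the boundary condition prescribes the intrinsic gradient of a supporting function at its point of contact. A Hopf lemma then shows that the intrinsic and Euclidean distances to the boundary are comparable, however close the graph is to being null. An estimate of Cheng--Yau type turns this into \eqref{eq:key}. For Theorem \ref{th:classical} we then bound the tangential gradient, measured in a suitably chosen metric. For Theorem \ref{th:convex} we show that a defect in the boundary condition would require more light segments in $\partial\Omega$ than a finite energy allows. The negative results follow from a Pohozaev inequality for weak solutions, whose boundary term does not depend on the data.

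Section \ref{sec:prel} contains the variational setting and the proof of \eqref{eq:key} for smooth solutions. The four theorems are proved in Sections \ref{sec:classical}--\ref{sec:counter}, in the order in which they are stated.

\section{Preliminaries}\label{sec:prel}

\subsection{Variational framework}\label{sec:var}
For data satisfying $(H)$ and $v\in K$, let
\[
\Psi(v):=\int_\Omega\Big(1-\sqrt{1-|\nabla v|^2}\Big),\qquad
\ell(v):=\int_\Omega\rho v+\int_{\partial\Omega}\psi v,\qquad J:=\Psi-\ell.
\]
The functional $J$ is invariant under addition of constants and lower semicontinuous under uniform convergence, and the integrand of $\Psi$ is strictly convex. Hence $J$ has a minimizer in $K$, unique up to a constant. By convexity and \eqref{eq:weak} with $\eta=v-u$, every weak solution is a minimizer. This proves the uniqueness statements above. Taking $\eta=u$ gives
\begin{equation}\label{eq:energy}
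\int_\Omega w|\nabla u|^2=\ell(u),\qquad\text{and so}\qquad\int_\Omega w\leq|\Omega|+\ell(u).
\end{equation}

A function $u\in K$ is a \emph{critical point} of the energy of \eqref{eq:NL} if
\[
\Psi(v)-\Psi(u)\geq\int_\Omega\big(\lambda u+\mu h(x,u)\big)(v-u)\qquad\text{for every }v\in K.
\]
Equivalently, the data $\rho=\lambda u+\mu h(\cdot,u)$, $\psi=0$ satisfy $(H)$ (take $v=u\pm1$) and $u$ minimizes the corresponding $J$.

Once $w\leq W$, problem \eqref{eq:P} is uniformly elliptic, and the following classical estimates hold for smooth solutions with zero mean.
\begin{itemize}
\item[(R1)] If $\Omega$ is smooth, then $\|u\|_{C^{1,\beta}(\overline\Omega)}\leq C$, with $\beta$ and $C$ depending on $\Omega$, $W$, $\|\rho\|_\infty$ and $\|\psi\|_{C^{0,1}}$ \cite[Theorem 2]{Li88}. All higher norms of $u$ are bounded in terms of these quantities and of higher norms of the data \cite[Chapter 10]{LU}.
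\item[(R2)] If $w\leq W$ in an open subset of $\Omega$, then the $C^{1,\beta}$ and $W^{2,q}$ norms of $u$ on its compact subsets are bounded in terms of $W$ and $\|\rho\|_\infty$ \cite[Theorems 13.1 and 9.11]{GT}.
\end{itemize}

\subsection{An estimate on the graph}
Let $u\in C^\infty(\overline\Omega)$ be a strictly spacelike solution. The graph induces on $\overline\Omega$ the Riemannian metric $g_{ij}=\delta_{ij}-u_iu_j$, and
\[
g^{ij}=\delta_{ij}+w^2u_iu_j,\qquad|\nabla_gf|^2=|\nabla f|^2+w^2(\nabla u\cdot\nabla f)^2.
\]
Here and below, indices on a function denote Euclidean derivatives. If $A$ is the shape operator, the Gauss equation reads $\Ric=A^2-(\operatorname{tr}A)A$. Also, $\Delta_gz=-\rho\,w\nabla u\cdot\nabla z$ for affine $z$; see \cite{CY76,BaSi82}. Therefore
\begin{equation}\label{eq:geom}
\Ric\geq-\tfrac14\rho^2g,\qquad|\Delta_gz|\leq|\rho|\,|\nabla_gz|\quad\text{for affine }z.
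\end{equation}

We need a version of the Cheng--Yau estimate \cite{CY75} which allows a drift and does not involve its derivatives. We prove it by Moser iteration, in the manner of \cite{WZ11}. In this lemma all operators are Riemannian.

\begin{lemma}\label{lem:CY}
Let $B_r(x)$ be a geodesic ball in an $N$-dimensional Riemannian manifold without boundary, whose smaller concentric balls are relatively compact. Let $z$ be a smooth positive function without critical points in $B_r(x)$. If $\Ric\geq-L^2r^{-2}$ and $|\Delta z|\leq Lr^{-1}|\nabla z|$ in $B_r(x)$, then $|\nabla\log z|(x)\leq C(N,L)/r$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and normalize the volume so that $B_{1/4}(x)$ has measure one. By the local Sobolev inequality of Saloff-Coste (\cite[Theorem 3.1]{SC92}; see also \cite[Chapter 14]{Li12}), there are $\chi=\chi(N)>1$ and $C=C(N,L)$ such that
\begin{equation}\label{eq:sob}
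\|\varphi\|_{2\chi}^2\leq C\int\big(|\nabla\varphi|^2+\varphi^2\big)
\end{equation}
for Lipschitz $\varphi$ supported in $B_{1/4}(x)$.

Put $f=\log z$, $v=|\nabla f|^2$ and $b=\Delta z/z$. Then $\Delta f=b-v$ and $|b|\leq L\sqrt v$, so Bochner's formula gives
\[
\tfrac12\Delta v\geq\tfrac1{2N}v^2-2L^2v-\sqrt v\,|\nabla v|+\langle\nabla f,\nabla b\rangle.
\]
Multiply by $v^q\eta^2$, where $q\geq16N$ and $\eta\geq0$ is supported in $B_{1/4}(x)$. Integrating the left-hand side and the last term by parts, we get
\begin{multline*}
\frac q2\int v^{q-1}|\nabla v|^2\eta^2+\frac1{2N}\int v^{q+2}\eta^2\leq\int v^{q+\frac12}|\nabla v|\eta^2\\
+C\int\Big(v^q|\nabla v|\,\eta\,(q\eta+|\nabla\eta|)+v^{q+\frac32}\eta^2+v^{q+1}(\eta^2+|\nabla\eta|^2)\Big).
\end{multline*}
We have $v^{q+\frac12}|\nabla v|\leq\frac q8v^{q-1}|\nabla v|^2+\frac1{8N}v^{q+2}$. Applying Young's inequality to the other terms as well,
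\begin{equation}\label{eq:cacc}
q\int v^{q-1}|\nabla v|^2\eta^2+\frac1N\int v^{q+2}\eta^2\leq Cq\int v^{q+1}(\eta^2+|\nabla\eta|^2).
\end{equation}
First take $q=16N$ and $\eta=\eta_0^{q+2}$, with $\eta_0$ a cut-off equal to $1$ on $B_{1/8}(x)$. Then $\int(v\eta_0^2)^{q+2}\leq C\int(v\eta_0^2)^{q+1}$, so $v$ is bounded in $L^{16N+2}(B_{1/8}(x))$. Next, \eqref{eq:sob} and \eqref{eq:cacc} give
\[
\|\eta\,v^{(q+1)/2}\|_{2\chi}^2\leq Cq^2\int v^{q+1}(\eta^2+|\nabla\eta|^2).
\]
Iterating with $q+1=(16N+2)\chi^j$, on balls whose radii decrease from $1/8$ to $1/16$, we obtain $v(x)\leq C$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\Omega$ be smooth and convex, and let $u\in C^\infty(\overline\Omega)$ be a strictly spacelike solution of \eqref{eq:P} with $\|\rho\|_\infty\diam\Omega\leq L$. Then \eqref{eq:key} holds with $C_0=C(N,L)\sqrt{1+\|\psi\|_\infty^2}$.
\end{proposition}

\begin{proof}
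All balls are taken in the metric $g$, and $c,C>0$ depend only on $N$ and $L$. Fix $x\in\Omega$ and let $r$ be its $g$-distance from $\partial\Omega$. Since $g$ is smaller than the Euclidean metric, $r\leq\diam\Omega$, and so $|\rho|\leq L/r$. A nonconstant affine function $z\geq0$ is positive in $\Omega$. By \eqref{eq:geom} and Lemma \ref{lem:CY},
\begin{equation}\label{eq:logz}
|\nabla_g\log z|\leq C/r\qquad\text{in }B_{r/2}(x).
\end{equation}
It is therefore enough to bound $r$ from below in terms of $d(x)$.

Let $\gamma:[0,r]\to\overline\Omega$ be a shortest path from $x$ to $\partial\Omega$, parametrized by $g$-arc length, and let $x_0=\gamma(r)$. Set $z_0(y)=(x_0-y)\cdot\nu(x_0)$. By convexity, $z_0\geq0$ in $\Omega$ and $z_0(x)\geq d(x)$. By \eqref{eq:logz}, $z_0\geq c_1d(x)$ in $B_{r/2}(x)$, with $c_1=c_1(N,L)>0$. Put $\varrho=\dist_g(x,\cdot)$ and
\[
\phi:=c_1d(x)\big(e^{-\alpha\varrho/r}-e^{-\alpha}\big)\qquad\text{on }\{r/2\leq\varrho\leq r\}.
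\]
Then $\phi\leq z_0$ where $\varrho=r/2$ or $\varrho=r$. In between, the Laplacian comparison theorem gives $\Delta_g\varrho\leq C/r$ in the barrier sense \cite{Ca58}. Hence, for $\alpha=\alpha(N,L)$ large and in the same sense,
\[
\Delta_g\phi\geq\frac{\alpha-C}{r}|\nabla_g\phi|>\frac Lr|\nabla_g\phi|.
\]
Since $\Delta_gz_0\leq Lr^{-1}|\nabla_gz_0|$, the function $z_0-\phi$ has no interior minimum, so it is nonnegative. In particular $z_0(\gamma(t))\geq c\,d(x)(r-t)/r$ for $t$ close to $r$. As $z_0(x_0)=0$, the boundary condition gives
\[
c\,\frac{d(x)}r\leq|\nabla_gz_0|(x_0)=\sqrt{1+\psi(x_0)^2}.
\]
Together with \eqref{eq:logz} at $x$, this proves \eqref{eq:key}.
\end{proof}

We record three consequences of \eqref{eq:key} in a convex domain. Let $z$ be the distance from a supporting hyperplane which is either orthogonal to $\nabla u(x)$ or passes through a boundary point nearest to $x$. We obtain
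\begin{equation}\label{eq:cons}
w|\nabla u|\leq\frac{C_0\diam\Omega}{d},\qquad w|\nabla u\cdot\nabla d|\leq C_0,
\end{equation}
the latter wherever $d$ is differentiable. Furthermore, \eqref{eq:key} says that both points $x\pm C_0^{-1}d\,w\nabla u$ belong to $\overline\Omega$. If the principal curvatures of $\partial\Omega$ are at least $1/R$, then $\Omega$ lies in the ball of radius $R$ tangent to $\partial\Omega$ at a point nearest to $x$. The parallelogram law gives $C_0^{-2}d^2(w^2-1)\leq R^2-(R-d)^2$, whence
\begin{equation}\label{eq:sqrt}
(w^2-1)\,d\leq2RC_0^2.
\end{equation}

\section{Proof of Theorem \ref{th:classical}}\label{sec:classical}

In Steps 1--4 we prove \eqref{eq:global} for a strictly spacelike solution $u\in C^\infty(\overline\Omega)$. All constants, including those in $O(\cdot)$, depend only on $\Omega$ and on bounds for $\|\rho\|_\infty$ and $\|\psi\|_{C^{0,1}}$. Let $\kappa_0>0$ be a lower bound for the principal curvatures. Repeated Latin indices are summed from $1$ to $N$.

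\medskip\noindent\emph{Step 1. The auxiliary function.}
Let $\eps:=(4+8NC_0^2)^{-1}$, with $C_0$ from Proposition \ref{prop:key}. In a collar of $\partial\Omega$ the function $d$ is smooth, $\nabla^2d\,\nabla d=0$, and $-\nabla^2d\geq\kappa_0$ on $(\nabla d)^\perp$. There we define
\[
G:=I-\nabla d\otimes\nabla d+2(1-\eps)\,d\,\nabla^2d,\qquad\xi:=G\nabla u,\qquad P:=\xi\cdot\nabla u,\qquad Q:=1-P.
\]
To first order in $d$, the function $P$ is the squared tangential gradient of $u$, measured in the metric of the parallel hypersurface at distance $\eps d$ from $\partial\Omega$. Put $s:=1/w$. Since
\[
Q=s^2+(\nabla u\cdot\nabla d)^2-2(1-\eps)\,d\,d_{kl}u_ku_l,
\]
estimates \eqref{eq:cons} and \eqref{eq:sqrt} yield
\begin{equation}\label{eq:Q}
s^2\leq Q\leq Cs^2,\qquad d\leq Cs^2.
\end{equation}
The last inequality holds in all of $\Omega$, so it suffices to bound $Q$ from below. We work in the set $\{Q<q_0\}$, where $q_0>0$ is a small constant which will be decreased finitely many times. In this set $s$ is small, and we stay away from the inner boundary of the collar.

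At a given point choose orthonormal coordinates such that
\[
\nabla d=e_N,\qquad\nabla u=ae_1+pe_N,\quad a>0.
\]
Then $p=\theta s$ with $|\theta|\leq C_0$, and $a=1+O(s^2)$, $d_{jN}=0$, $\kappa:=-d_{11}\geq\kappa_0$. Let $\alpha$ range over $2,\dots,N-1$ and set
\[
S^2:=\sum_{\alpha,j}u_{\alpha j}^2,\qquad b:=\sum_\alpha u_{\alpha\alpha},\qquad E:=w|\nabla_gP|,\qquad\mathcal E:=1+sS+E.
\]
We have $|\nabla P|\leq sE$ and $|\nabla u\cdot\nabla P|\leq s^2E$, hence $P_1=O(s^2E)$. Also
\begin{equation}\label{eq:xi}
\xi_1=1+O(s^2),\qquad\xi_\alpha=O(s^2),\qquad\xi_N=0.
\end{equation}

\medskip\noindent\emph{Step 2. An interior inequality.}
Let $\mathcal Lf:=\partial_i(wg^{ij}f_j)$. We claim that in $\{Q<q_0\}$
\begin{equation}\label{eq:interior}
\mathcal LP\geq c\,w(w^2+S^2)-CwE^2-2\,\xi\cdot\nabla\rho.
\end{equation}
Set $M_{jl}:=(\partial_jG^{kl})u_k$, $V_j:=M_{jl}u_l$ and $Z_j:=u_iu_{ij}$, so that
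\begin{equation}\label{eq:Pj}
P_j=2\xi_lu_{lj}+V_j.
\end{equation}
The equation can be written as $\Delta u+w^2Z_ju_j=-\rho s$, and its derivative is $\mathcal Lu_l=-\rho_l$. Using $w_j=w^3Z_j$, we also find
\[
s\,\partial_i(wg^{ij})=2w^2Z_j-(2w^2\Delta u+3\rho w)u_j.
\]
Hence $s(\mathcal LP+2\xi\cdot\nabla\rho)=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=2g^{ij}G^{kl}u_{ki}u_{lj},&T_2&=4g^{ij}M_{il}u_{lj},\\
T_3&=g^{ij}(\partial_{ij}G^{kl})u_ku_l,&T_4&=2w^2Z_jV_j-(2w^2\Delta u+3\rho w)u_jV_j.
\end{align*}

From the definition of $G$ and $d=O(s^2)$,
\[
M_{jl}=-a\,d_{j1}\delta_{lN}-p\,d_{jl}+2(1-\eps)a\,\delta_{jN}d_{1l}+O(s^2).
\]
Thus $u_jM_{jl}=\kappa\delta_{lN}+O(s)$ and
\begin{gather*}
V_1=2\kappa p+O(s^2),\qquad V_\alpha=O(s),\qquad V_N=-2(1-\eps)\kappa+O(s^2),\\
u_jV_j=2\eps\kappa p+O(s^2).
\end{gather*}
We now use \eqref{eq:xi} and \eqref{eq:Pj}, first with $j=\alpha$ and $j=N$, then with $j=1$. This gives
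\[
u_{1\alpha}=O(s\mathcal E),\qquad u_{1N}=(1-\eps)\kappa+O(s\mathcal E),\qquad u_{11}=-\kappa p+O(s^2\mathcal E).
\]
By the equation,
\[
(1+\theta^2)u_{NN}=-b-u_{11}-w^2(a^2u_{11}+2ap\,u_{1N})-\rho s=O(w\mathcal E).
\]
Since $S\leq w\mathcal E$, we conclude that
\begin{equation}\label{eq:hess}
|\nabla^2u|=O(w\mathcal E),
\end{equation}
and that
\[
|Z|=O(\mathcal E),\qquad Z_N=(1-\eps)\kappa+p\,u_{NN}+O(s\mathcal E),\qquad\Delta u=b+u_{NN}+O(s\mathcal E).
\]

We can now estimate the four terms. Since $(g^{ij})\geq I$ and $G\geq\frac12(I-e_N\otimes e_N)$, we have $T_1\geq S^2$. Moreover $\partial_{11}G^{11}=-2\kappa^2+2(1-\eps)\kappa^2+O(s^2)$. Therefore
\begin{align*}
T_2&=4\kappa w^2Z_N+O(w\mathcal E),\\
T_3&=-2\eps\kappa^2w^2+O(w),\\
T_4&=-4(1-\eps)\kappa w^2Z_N-4\eps\kappa w^2p\,(b+u_{NN})+O(w\mathcal E).
\end{align*}
In the sum the terms containing $u_{NN}$ cancel, and
\[
T_2+T_3+T_4=(2\eps-4\eps^2)\kappa^2w^2-4\eps\kappa\theta wb+O(w\mathcal E).
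\]
As $|b|\leq\sqrt N\,S$, we have $4\eps\kappa w|\theta b|\leq\frac12S^2+8NC_0^2\eps^2\kappa^2w^2$. By the choice of $\eps$,
\[
T_1+T_2+T_3+T_4\geq\tfrac12S^2+\eps\kappa_0^2w^2-C(w+S+wE).
\]
For $q_0$ small, \eqref{eq:interior} follows from Young's inequality.

\medskip\noindent\emph{Step 3. A boundary inequality.}
On $\partial\Omega$ we have exactly $\xi=ae_1$, $V_N=-2(1-\eps)\kappa a^2$ and $u_jV_j=2\eps\kappa a^2p$. Differentiating the boundary condition $w\nabla u\cdot\nabla d=-\psi$ along $\xi$ gives
\[
wg^{Nj}u_{jl}\xi_l=\kappa a^2w-\partial_\xi\psi.
\]
By \eqref{eq:Pj}, and after decreasing $q_0$,
\begin{equation}\label{eq:boundary}
wg^{ij}d_iP_j=2\eps\kappa a^2(1+\theta^2)\,w-2\partial_\xi\psi\geq0\qquad\text{on }\partial\Omega\cap\{Q<q_0\}.
\end{equation}

\medskip\noindent\emph{Step 4. Iteration.}
For $n\geq1$ and $0<q\leq q_0$, let $\zeta:=Q^{-n}-q^{-n}$ and $\zeta':=nQ^{-n-1}$ in $\{Q<q\}$, and set both equal to zero elsewhere in $\overline\Omega$. Then $\zeta$ is Lipschitz and $\nabla\zeta=\zeta'\nabla P$. Since $\nu=-\nabla d$, the divergence theorem and \eqref{eq:boundary} give
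\[
\int_\Omega\zeta'sE^2+\int_\Omega\zeta\,\mathcal LP\leq0.
\]
We insert \eqref{eq:interior} and integrate the term with $\nabla\rho$ by parts. No boundary term appears, because $\xi$ is tangent to $\partial\Omega$. By \eqref{eq:hess} and \eqref{eq:xi}, $|\dv\xi|\leq Cw\mathcal E$ and $|\xi\cdot\nabla P|\leq Cs^2E$. Hence, with constants independent of $n$ and $q$,
\[
\int_\Omega\zeta'sE^2+c\int_\Omega\zeta w(w^2+S^2)\leq C\int_\Omega\zeta\,(wE^2+w+S)+C\int_\Omega\zeta's^2E.
\]
The term with $w+S$ is absorbed on the left if $q_0$ is small. By \eqref{eq:Q}, $\zeta w\leq Cn^{-1}\zeta's$, so the term with $wE^2$ is absorbed once we fix $n$ large. Finally, $Cs^2E\leq\frac14sE^2+C's^3$. Using $sE^2\geq w|\nabla Q|^2$ and $w\geq Q^{-1/2}$, we arrive at
\begin{equation}\label{eq:level}
\int_{\{Q<q\}}Q^{-n-\frac32}|\nabla Q|^2+\int_{\{Q<q\}}Q^{-\frac32}(Q^{-n}-q^{-n})\leq C\int_{\{Q<q\}}Q^{\frac12-n}.
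\end{equation}

Let $v:=Q^{\frac14-\frac n2}$ in $\{Q<q_0\}$, and $v:=t_0:=q_0^{\frac14-\frac n2}$ elsewhere. For $q=q_0$, the second integrand in \eqref{eq:level} exceeds $2CQ^{\frac12-n}$ wherever $Q$ is below a suitable constant. Hence $\|v\|_2\leq C$. The first integral in \eqref{eq:level} gives
\[
\int_{\{v>t\}}|\nabla v|^2\leq C\int_{\{v>t\}}v^2\qquad\text{for every }t\geq t_0.
\]
Multiply by $mt^{m-1}$, integrate over $t>t_0$, and add $t_0^m$ times the inequality for $t=t_0$. The result is $\int_\Omega v^m|\nabla v|^2\leq C\int_\Omega v^{m+2}$ for all $m\geq0$, with $C$ independent of $m$. Moser's iteration, with the Euclidean Sobolev inequality in $\Omega$, yields $\sup v\leq C\|v\|_2\leq C$. This proves \eqref{eq:global}.

\medskip\noindent\emph{Step 5. Existence.}
Let the data be smooth. Consider the set of $t\in[0,1]$ for which the problem with data $(t\rho,t\psi)$ has a strictly spacelike solution in $C^{2,1/2}(\overline\Omega)$ with zero mean. Such solutions are smooth by Schauder theory, and the set contains $0$. It is open by the implicit function theorem: the linearization is the conormal problem for $\mathcal L$, which is an isomorphism from functions with zero mean onto compatible data. It is closed by \eqref{eq:global} and (R1). Hence it contains $1$.

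In the general case, approximate $\rho$ and $\psi$ in $L^1$ by smooth compatible data which are bounded in $L^\infty(\Omega)$ and $C^{0,1}(\partial\Omega)$, respectively. By \eqref{eq:global} and (R1), a subsequence of the solutions converges in $C^1(\overline\Omega)$ to a solution with the stated properties. \qed

\section{Proof of Theorem \ref{th:convex}}\label{sec:convex}

We first show that few boundary points are endpoints of light segments. The control of directions in the proof is borrowed from optimal transport \cite{CFM}. For related links between light segments and the integrability of $w$, see \cite{DFM}.

\begin{lemma}\label{lem:null}
Let $\Omega$ be bounded and convex, and let $u\in K\cap C^1(\Omega)$ satisfy $|\nabla u|<1$ in $\Omega$ and $w\in L^1(\Omega)$. Then $\Hm(\Sigma)=0$, where
\[
\Sigma:=\{x\in\partial\Omega:\ u(x)-u(y)=|x-y|\text{ for some }y\in\overline\Omega\setminus\{x\}\}.
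\]
\end{lemma}

\begin{proof}
By convexity, $u$ is $1$-Lipschitz on $\overline\Omega$. It suffices to consider, for fixed $l>0$, the set $\Sigma_l$ of those $x$ for which there is a unit vector $e$ with $x-4le\in\overline\Omega$ and $u(x-4le)=u(x)-4l$. Constants may depend on $l$ and $\Omega$. Along the segment $[x-4le,x]$ the function $u$ has slope one, so the segment lies in $\partial\Omega$. Let $m$ be its midpoint. Comparing with the values at the two endpoints, we get
\begin{equation}\label{eq:quad}
|u(m+te+y')-u(m)-t|\leq\frac{|y'|^2}{2l}
\end{equation}
whenever $|t|\leq l$, $y'\perp e$ and $m+te+y'\in\overline\Omega$.

Fix a ball $B_{r_0}(o)\subset\Omega$. For small $\delta>0$, the cylinder
\[
U_x:=\{(1-\delta)m+\delta o+te+y':\ |t|<l/2,\ y'\perp e,\ |y'|<\delta r_0\}
\]
is contained in $\Omega$, and lies within distance $C\delta$ of $[m-le,m+le]$. On each segment of $U_x$ parallel to $e$, \eqref{eq:quad} gives
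\[
\int w^{-2}\,dt\leq2\int(1-\partial_eu)\,dt\leq C\delta^2.
\]
By Jensen's inequality $\int w\,dt\geq c/\delta$, and so $\int_{U_x}w\geq c\,\delta^{N-2}$. A maximal disjoint family of such cylinders therefore has at most $C\delta^{2-N}\int_{\{d<C\delta\}}w$ members.

Suppose that $U_x$ meets $U_{x^*}$, which has direction $e^*$. Then there are points $y,y^*$ in the middle halves of the two segments with $|y-y^*|\leq C\delta$. We have
\[
4l=\big[u(y+le)-u(y^*-le^*)\big]+\big[u(y^*+le^*)-u(y-le)\big]\leq2\sqrt{l^2|e+e^*|^2+|y-y^*|^2}.
\]
Hence $l|e-e^*|\leq|y-y^*|$, and $x^*$ lies within $C\delta$ of the line $x+\R e$. It follows that $\Sigma_l$ is covered by at most $C\delta^{1-N}\int_{\{d<C\delta\}}w$ balls of radius $C\delta$. Since $w\in L^1(\Omega)$, letting $\delta\to0$ gives $\Hm(\Sigma_l)=0$.
\end{proof}

\noindent\emph{Step 1. Approximation.}
Choose smooth convex domains $\Omega_j\supset\Omega$, with positive principal curvatures, converging to $\Omega$ in the Hausdorff distance. Their surface measures converge weakly to that of $\Omega$; see \cite[Sections 3.4 and 4.2]{Sc14}. Approximate $\rho$ in $L^1(\Omega)$ and $\psi$ in $L^1(\partial\Omega)$ by smooth functions on $\R^N$ with the same bounds. By a diagonal argument, and after adding small constants to the interior data, we obtain smooth compatible data $(\rho_j,\psi_j)$ on $\Omega_j$ such that
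\begin{itemize}
\item $\|\rho_j\|_\infty\leq\|\rho\|_\infty+o(1)$ and $\|\psi_j\|_\infty\leq\|\psi\|_\infty$;
\item the associated functionals $\ell_j$ converge to $\ell$ weakly as measures.
\end{itemize}

Let $u_j$ be the smooth solutions given by Theorem \ref{th:classical}, normalized to vanish at a fixed point and extended to $1$-Lipschitz functions on $\R^N$. A subsequence converges locally uniformly to some $u$. Each $v\in K$ also extends to a $1$-Lipschitz function, which is a competitor for $u_j$. By lower semicontinuity, $u$ minimizes $J$.

By Proposition \ref{prop:key} and \eqref{eq:cons}, the functions $w_j$ are locally bounded in $\Omega$, uniformly in $j$. By (R2), $u_j\to u$ in $C^1_{\rm loc}(\Omega)$. Consequently $u\in W^{2,q}_{\rm loc}(\Omega)$, $|\nabla u|<1$ and $-\dv(w\nabla u)=\rho$ in $\Omega$. If $z\geq0$ in $\Omega$ is affine, then $z+o(1)\geq0$ in $\Omega_j$, so \eqref{eq:key} passes to the limit. Finally, $w\in L^1(\Omega)$ by \eqref{eq:energy} and Fatou's lemma. It remains to verify the boundary condition.

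\medskip\noindent\emph{Step 2. The flux through the boundary is bounded.}
Test the equation with $\eta\min\{1,d/\delta\}$, where $\eta$ is Lipschitz, and let $\delta\to0$. By the second inequality in \eqref{eq:cons},
\[
\Big|\int_\Omega w\nabla u\cdot\nabla\eta-\int_\Omega\rho\eta\Big|\leq\limsup_{\delta\to0}\frac{C_0}\delta\int_{\{d<\delta\}}|\eta|\leq C\int_{\partial\Omega}|\eta|.
\]
Hence \eqref{eq:weak} holds with some $\widetilde\psi\in L^\infty(\partial\Omega)$ in place of $\psi$.

\medskip\noindent\emph{Step 3. The flux equals $\psi$.}
For $v\in K$ and $0\leq t\leq\frac12$ we have $1-|\nabla u+t\nabla(v-u)|^2\geq\frac12w^{-2}$. Since $w\in L^1(\Omega)$, we may differentiate $J(u+t(v-u))$ at $t=0^+$. The derivative is nonnegative, so Step 2 gives
\begin{equation}\label{eq:kant}
\int_{\partial\Omega}(\psi-\widetilde\psi)(v-u)\leq0\qquad\text{for every }v\in K.
\end{equation}
Given $\eta\in C(\overline\Omega)$ and $t>0$, define $v_t\in K$ by
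\[
v_t(x):=\min_{y\in\overline\Omega}\big(u(y)+t\eta(y)+|x-y|\big).
\]
If $y_t$ attains the minimum, then
\[
\eta(y_t)\leq\frac{v_t(x)-u(x)}t\leq\eta(x),\qquad0\leq u(y_t)+|x-y_t|-u(x)\leq2t\|\eta\|_\infty.
\]
For $x\in\partial\Omega\setminus\Sigma$, the second relation forces $y_t\to x$ as $t\to0$. By Lemma \ref{lem:null}, $(v_t-u)/t\to\eta$ boundedly and almost everywhere on $\partial\Omega$. Thus \eqref{eq:kant} gives $\int_{\partial\Omega}(\psi-\widetilde\psi)\eta\leq0$. Since $\eta$ is arbitrary, $\widetilde\psi=\psi$. \qed

\section{Proof of Theorem \ref{th:iff}}\label{sec:iff}

For smooth solutions, the next lemma follows from the Pohozaev identity, whose boundary term is $\int_{\partial\Omega}w^{-1}X\cdot\nu$. Weak solutions need a different argument.

\begin{lemma}\label{lem:poh}
Let $\Omega$ be a bounded $C^2$ domain and let $u$ be a weak solution of \eqref{eq:P} with $\rho\in L^\infty(\Omega)$ and $\psi=0$. Then, for every $X\in C_c^\infty(\R^N;\R^N)$,
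\[
\int_\Omega\big(w\,DX\nabla u\cdot\nabla u+w^{-1}\dv X\big)\leq\int_\Omega\rho\,X\cdot\nabla u+\int_{\partial\Omega}|X\cdot\nu|.
\]
\end{lemma}

\begin{proof}
Let $\Phi_t(x)=x-tX(x)$, with $t>0$ small, and let $\pi$ be the nearest point projection onto $\overline\Omega$. Since $\partial\Omega$ is $C^2$, $\pi$ has Lipschitz constant $1+O(t)$ within distance $O(t)$ of $\overline\Omega$. Moreover, $u$ is $1$-Lipschitz for the length metric of $\overline\Omega$. Hence, for a large fixed $L$,
\[
v_t:=(1-Lt)\,u\circ\pi\circ\Phi_t\in K.
\]
As $t\to0$, $(v_t-u)/t\to-Lu-X\cdot\nabla u$ boundedly and almost everywhere.

Set $A_t:=(1-Lt)\,D\Phi_t^{T}\circ\Phi_t^{-1}$ and $f_t:=\sqrt{1-|A_t\nabla u|^2}\,\det D(\Phi_t^{-1})$ in $\Omega$. For $L$ large, $A_t$ has norm at most one, and $0\leq f_t\leq1+Ct$. A change of variables gives
\[
\int_\Omega\sqrt{1-|\nabla v_t|^2}\geq\int_{\Omega\cap\Phi_t(\Omega)}f_t\geq\int_\Omega f_t-(1+Ct)\,|\Omega\setminus\Phi_t(\Omega)|.
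\]
Every point of $\Omega\setminus\Phi_t(\Omega)$ has the form $\Phi_\tau(y)$ with $y\in\partial\Omega$ and $0\leq\tau\leq t$. By the area formula, this set has measure at most $t\int_{\partial\Omega}|X\cdot\nu|+O(t^2)$. Furthermore, $|f_t-f_0|\leq Ctw$ and, almost everywhere,
\[
\frac{f_t-f_0}t\to Lw|\nabla u|^2+w\,DX\nabla u\cdot\nabla u+w^{-1}\dv X.
\]
We divide the inequality $J(u)-J(v_t)\leq0$ by $t$ and pass to the limit by dominated convergence. The terms containing $L$ cancel by \eqref{eq:energy}, and the assertion follows.
\end{proof}

By Theorem \ref{th:convex}, (a) implies (b). Clearly (b) implies (c). It also implies (d), since the minimizer of $J$ is unique up to a constant. We now assume that $\Omega$ is not convex and show that (c) and (d) fail.

Since $\Omega$ is the interior of $\overline\Omega$, the latter is not convex. So there are $x_\pm\in\Omega$ whose segment leaves $\overline\Omega$. Let $\phi\in K$ be the distance from $x_-$ in the length metric of $\Omega$. Then $D:=\phi(x_+)>|x_+-x_-|$. Fix $r>0$ with $7r<D-|x_+-x_-|$, so small that the balls $B_\pm:=B_r(x_\pm)$ are disjoint and contained in $\Omega$. Let $\rho_\pm\in C_c^\infty(B_\pm)$ be nonnegative with integral one.

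Suppose that $u$ is a weak solution with data $(\rho,0)$. By minimality, \eqref{eq:energy}, and Lemma \ref{lem:poh} with $X=x-x_-$ on $\overline\Omega$,
\[
\int_\Omega\rho\phi-|\Omega|\leq\int_\Omega\rho u=\int_\Omega w|\nabla u|^2\leq\int_\Omega|\rho|\,|x-x_-|+C(\Omega).
\]
Consider data of the form
\begin{equation}\label{eq:bad}
\rho=t(\rho_+-\rho_-)+\rho_0,\qquad\|\rho_0\|_\infty\leq C_1,
\end{equation}
with $C_1$ independent of $t$. For these the inequality gives $t(D-2r)\leq t(|x_+-x_-|+2r)+C$, which is false for large $t$. Taking $\rho_0=0$, we see that (c) fails.

To disprove (d), let $u$ minimize
\[
v\mapsto\Psi(v)-t\int_\Omega(\rho_+-\rho_-)v-\frac12\int_\Omega v^2
\]
on the set $K_0:=\{v\in K:\int_\Omega(\rho_++\rho_-)v=0\}$, which is compact in $C(\overline\Omega)$. Put
\[
\rho:=u+(t-m)\rho_+-(t+m)\rho_-,\qquad m:=\frac12\int_\Omega u.
\]
This function has zero mean and is of the form \eqref{eq:bad}. Since $\frac12v^2\geq\frac12u^2+u(v-u)$, the function $u$ minimizes $\Psi(v)-\int_\Omega\rho v$ on $K_0$, and hence on $K$.

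Comparing $u$ with the element of $K_0$ that differs from $\phi$ by a constant, we get $\pm\int_\Omega\rho_\pm u\geq D/2-r-C/t$. Therefore $\pm u\geq D/2-3r-C/t>0$ in $B_\pm$ for large $t$. It follows that $\rho=a(x)u$ for a bounded function $a\geq1$. Thus $u$ is a critical point for $\lambda=0$, $\mu=1$ and $h(x,s)=a(x)s$, which satisfies $(h)$. For large $t$ it is not a weak solution. \qed

\section{Proof of Theorem \ref{th:counter}}\label{sec:counter}

The domain consists of $k+1$ chambers joined by small bent tubes. Lemma \ref{lem:poh} limits the flux that such a tube can carry, and a nontrivial solution would need more.

\medskip\noindent\emph{Step 1. The domain.}
Let $\mathcal C\subset\{0<x_N<1\}$ be a bounded smooth convex domain containing the cylinder $\{|x'|<1\}\times(0,1)$. Join the half-spaces $\{x_N<-1\}$ and $\{x_N>1\}$ by a thin tube $T\subset\{|x_N|\leq1\}\cap B_5(0)$, around a simple arc which starts at $-e_N$, leaves $B_4(0)$ and returns to $e_N$. Smoothing the junctions, we obtain a smooth domain $\mathcal O=T\cup\{|x_N|>1\}$ with the following properties:
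\begin{itemize}
\item[(T1)] $\overline T\cap\{|x_N|=1\}\subset B_2(0)$;
\item[(T2)] there is a Lipschitz function $\chi:\overline{\mathcal O}\to[0,1]$, equal to $0$ on the lower half-space and to $1$ on the upper one, with $\nabla\chi=0$ in $\mathcal O\cap B_3(0)$.
\end{itemize}
For small $\eps>0$ set
\[
\mathcal C_i:=\mathcal C+i(1+2\eps)e_N,\qquad p_i:=\big(i(1+2\eps)-\eps\big)e_N,\qquad T_i:=p_i+\eps T,
\]
and let $\Omega_\eps:=\bigcup_{i=0}^k\mathcal C_i\cup\bigcup_{i=1}^kT_i$. This is a smooth domain diffeomorphic to a ball. Its diameter in the length metric is bounded independently of $\eps$.

The Poincar\'e inequality in $\mathcal O\cap B_6(0)$, rescaled, bounds $\int_{T_i}v^2$ by a constant times $\eps^2\int_{\Omega_\eps}|\nabla v|^2+\int_{\mathcal C_i}v^2$. Combining this with the Poincar\'e inequality in $\mathcal C$, we find $C_P$, independent of $\eps$, such that
\begin{equation}\label{eq:poinc}
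\int_{\Omega_\eps}v^2\leq C_P\Big(\int_{\Omega_\eps}|\nabla v|^2+\max_i\Big|\int_{\mathcal C_i}v\Big|^2\Big)\qquad\text{for }v\in H^1(\Omega_\eps).
\end{equation}
The dilation $u\mapsto\tau u(\cdot/\tau)$ divides both $\lambda$ and the eigenvalues by $\tau^2$. We may therefore assume that $2C_P\lambda_+\leq1$.

Let $\varrho$ be the distance from $\{p_1,\dots,p_k\}$. On $\mathcal C_i$, let $\eta_i$ be $0$ for $\varrho\leq2\eps$, be $1$ for $\varrho\geq\sqrt\eps$, and be affine in $\log\varrho$ in between. Set $\eta_i=0$ in the rest of $\Omega_\eps$. By (T1), $\eta_i$ is Lipschitz. Since $N\geq2$, as $\eps\to0$,
\begin{equation}\label{eq:eta}
\|\eta_i-1\|_{L^2(\mathcal C_i)}\to0,\qquad\|\nabla\eta_i\|_2\to0,\qquad\eps\|\nabla\eta_i\|_\infty\to0.
\end{equation}
These $k+1$ functions have disjoint supports, so $\lambda_k^{\mathcal N}(\Omega_\eps)\to0$.

\medskip\noindent\emph{Step 2. The flux through the tubes.}
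Suppose that $u\not\equiv0$ is a weak solution of \eqref{eq:spectral} in $\Omega_\eps$, with $\lambda\in[\lambda_-,\lambda_+]$. All constants and terms $o(1)$ below are uniform in $u$ and $\lambda$. Since $u$ has zero mean, $|u|\leq C$. Put $m_i:=\int_{\mathcal C_i}u$ and $m:=\max_i|m_i|$. By \eqref{eq:energy}, $\int|\nabla u|^2\leq\lambda\int u^2$, so \eqref{eq:poinc} gives
\begin{equation}\label{eq:m}
0<\int_{\Omega_\eps}u^2\leq2C_Pm^2.
\end{equation}

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,2]$ and $\zeta=1$ on $[3,\infty)$. Define $X:=\zeta(|x-p_i|/\eps)(x-p_i)$ in $T_i$, and $X:=0$ in the rest of $\Omega_\eps$. By (T1), $X$ extends to a smooth vector field with compact support. In $T_i$ we have $DX\geq\zeta I$ and $|X|\leq5\eps$. Since $w|\nabla u|^2+Nw^{-1}\geq w$, Lemma \ref{lem:poh} yields
\[
\int_{T_i\setminus B_{3\eps}(p_i)}w\leq C\eps^N.
\]
Now test the equation with $\chi_i:=\chi((x-p_i)/\eps)$. By (T2),
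\[
\lambda\Big|\int_{\Omega_\eps}u\chi_i\Big|\leq\frac C\eps\int_{T_i\setminus B_{3\eps}(p_i)}w\leq C\eps^{N-1}.
\]
The tubes have volume $O(\eps^N)$, so $|m_i+\dots+m_k|\leq C\eps^{N-1}$ for $1\leq i\leq k$. The same holds for $i=0$, because $u$ has zero mean. Hence
\begin{equation}\label{eq:small}
m\leq C\eps^{N-1}\leq C\eps.
\end{equation}

\medskip\noindent\emph{Step 3. Conclusion.}
Replacing $u$ by $-u$ if necessary, we have $m_i=m$ for some $i$. By \eqref{eq:eta} and \eqref{eq:small}, the function $v:=3C_Pm\,\eta_i$ belongs to $K$ for small $\eps$. Since $u$ minimizes $J$ with $\rho=\lambda u$, and $\Psi(u)\geq0$,
\[
\lambda\int_{\Omega_\eps}uv\leq\lambda\int_{\Omega_\eps}u^2+\Psi(v)\leq\lambda\int_{\Omega_\eps}u^2+\int_{\Omega_\eps}|\nabla v|^2.
\]
By \eqref{eq:eta} and \eqref{eq:m}, the left-hand side equals $(3C_P+o(1))\lambda m^2$, while the right-hand side is at most $(2C_P+o(1))\lambda m^2$. As $m>0$, this is impossible for small $\eps$. \qed

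\end{document}
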